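\documentclass[journal,comsoc,twocolumn,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Dc}{\Delta_{\mathrm{crit}}}

\begin{document}

\title{Alphabet-Dependent Bounds for General Quantum\\ $(r,\rho)$-Locally Recoverable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known alphabet-dependent bounds for quantum $(r,\rho)$-locally recoverable codes ($(r,\rho)$-qLRCs) with general $\rho$ assume purity. We prove bounds for all $(r,\rho)$-qLRCs, including impure and nonadditive codes with overlapping recovery sets. Let $R_0=(r-\rho+1)/(r+\rho-1)$. Over a fixed alphabet of size $q$, the rate at relative distance $\Delta$ is at most $R_0-\frac{\Delta}{2\rho}\log_q\frac1\Delta+O(\Delta)$, whereas the earlier pure bounds lose only $O(\Delta)$. At a fixed distance $\delta>2\rho$, the number of logical qudits is at most $R_0n-\Omega(\log n)$. When $q$ is a prime power and a local quantum MDS code exists, both losses have the correct order, and the optimum for $2\rho<\delta\le3\rho$ is $R_0n-\log_qn+O(1)$. An infinite family of qubit codes meets our finite-length bound with equality.
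\end{abstract}

\begin{IEEEkeywords}
Quantum locally recoverable codes, impure codes, alphabet-dependent bounds, sphere-packing bound, linear programming bound.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{L}{ocality} $(r,\rho)$ requires each symbol of a code to belong to a group of at most $M=r+\rho-1$ symbols within which any $\rho-1$ erasures can be repaired \cite{gopalan,prakash}. The alphabet size enters the classical theory in two main ways. Cadambe and Mazumdar \cite{cm} shorten the code on several groups and bound what remains. Guruswami, Xing and Yuan \cite{gxy} and Cai \textit{et al.} \cite{cai} remove $\rho-1$ coordinates from each group and apply the Hamming bound to a code of smaller distance; see also \cite{roth}.

Quantum LRCs are due to Golowich and Guruswami \cite{gg}, and their $(r,\rho)$ version to Galindo \textit{et al.} \cite{galindo}. Write $n$ for the length, $q^\kappa$ for the dimension and $\delta$ for the distance, and put
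\[
V(\ell,t)=\sum_{i=0}^{t}\binom{\ell}{i}(q^2-1)^i .
\]
Building on the case $\rho=2$ \cite{lipure}, Kumar and Bandi \cite[Th.~3]{kb} obtained three shortening bounds for pure codes from the Hermitian construction. One is Griesmer-like. The other two state that, for integers $0\le\tau<(n+\kappa)/(2r)$,
\begin{align}
\kappa&\le n-2\tau(\rho-1)-\log_qV\bigl(n-\tau M,\lfloor\tfrac{\delta-1}{2}\rfloor\bigr),\label{eq:kbS}\\
\delta&\le\frac{(1-q^{-2})(n-\tau M)}{1-q^{2\tau r-n-\kappa}}.\label{eq:kbP}
\end{align}
Stylianou and Boche \cite{sb} gave a linear program for pure codes with disjoint recovery sets. Purity is a serious restriction. Impure codes exceed several pure bounds \cite{impure}, and the codes covered by \cite{kb} all have $\delta\le r+1$ (Remark~\ref{rem:pure}), so at fixed locality they never have positive relative distance.

Without purity, Singleton-like bounds are known for disjoint recovery sets \cite{gkt} and, by the work of Ma and Shi \cite{ms}, for overlapping ones. These do not involve $q$. To our knowledge, the alphabet-dependent bounds that allow impure codes in this model are limited to $\rho=2$ and to the CSS or Hermitian constructions \cite{luo,liherm}. Finding good bounds for general $(r,\rho)$-qLRCs was posed as a problem in \cite{impure}.

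In this letter we show that \emph{every} $(r,\rho)$-qLRC satisfies
\begin{equation}\label{eq:main}
\kappa\le R_0n-\Xi\bigl(\lfloor R_0n\rfloor,t\bigr)\qquad\text{whenever }2\rho t<\delta,
\end{equation}
where $t\ge0$ is an integer and
\begin{gather*}
R_0=\frac{r-\rho+1}{M},\qquad \sigma=\frac{R_0}{M-1+R_0},\\
\Xi(\ell,t)=\min\{\log_qV(\ell,t),\ \sigma(\ell-10t)\}.
\end{gather*}
For fixed $\delta>2\rho$ the last term of \eqref{eq:main} grows like $\log n$, while the bounds of \cite{kb} subtract only a constant from $R_0n$. For $\delta=\Delta n$ it has order $n\Delta\log(1/\Delta)$. Both orders are optimal when $q$ is a prime power and a local quantum MDS code exists. We also extend \eqref{eq:kbS} to impure codes in a stated range and strengthen it, lower the leading term $R_0$ for small alphabets, and prove \eqref{eq:kbS} and \eqref{eq:kbP} for all pure subspaces.

The idea of removing $\rho-1$ coordinates per group comes from \cite{gxy,cai}, but a general qLRC has no underlying classical code to which it could be applied. We carry it out inside the linear program of Ashikhmin and Litsyn \cite{al} instead, using a Fourier form of the two-correctable-sets argument of \cite{gg,ms}.

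Section~\ref{sec:prelim} sets up local recovery and the linear program. Section~\ref{sec:bounds} proves the bounds and studies their asymptotics and tightness, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q\ge2$ is any integer, $\rho\ge2$ and $m=\rho-1$, so that $1-R_0=2m/M$. We assume $r\ge\rho$, since otherwise no nontrivial code exists \cite{ms}. Constants in $O(\cdot)$ may depend on $q$, $r$ and $\rho$, and on the distance when it is fixed.

\subsection{Quantum \texorpdfstring{$(r,\rho)$}{(r,rho)}-LRCs}

Let $G=\mathbb{Z}_q^2$. For $x\in G^n$, let $W(x)$ be the corresponding tensor product of Weyl operators. Let $\wt(x)$ be the number of nonzero entries of $x$, and let $x_S$ be its restriction to $S\subseteq[n]$. Define the bicharacter $\chi$ by $W(x)W(y)W(x)^\dagger=\chi(x,y)W(y)$.

A code is a subspace $\Q\subseteq(\mathbb{C}^q)^{\otimes n}$ of dimension $K=q^\kappa\ge2$, with projector $P$. A vector $x$ is \emph{detectable} if $PW(x)P$ is a multiple of $P$. The distance $\delta$ is the least weight of an undetectable vector, and the parameters are written $((n,K,\delta))_q$. The code is \emph{pure} if $PW(x)P=0$ for $0<\wt(x)<\delta$.

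\begin{definition}[\cite{galindo,ms}]
A set $J\subseteq[n]$ with $|J|\le M$ is a \emph{recovery set} if, for each $I\subseteq J$ with $|I|\le m$, some channel acting only on $J$ restores every state of $\Q$ after the qudits in $I$ are completely depolarized. The code is an \emph{$(r,\rho)$-qLRC} if its recovery sets cover $[n]$.
\end{definition}

We use locality only through the following form of the local Knill--Laflamme conditions (cf.\ \cite{sb}).

\begin{lemma}\label{lem:peel}
Let $J$ be a recovery set and let $\wt(x_J)\le m$. Let $x'$ be $x$ with its entries in $J$ set to zero. Then $PW(x)P=c\,PW(x')P$, where $c$ depends only on $x_J$. In particular, if $x'$ is detectable, so is $x$.
\end{lemma}

\begin{proof}
Put $z=x-x'$, and let $T_k$ be Kraus operators of the recovery channel for the support of $z$. Up to scaling, $T_k$ and $T_kW(z)$ are Kraus operators of a channel that fixes every pure state of $\Q$. Hence $T_kP=\alpha_kP$ and $T_kW(z)P=\beta_kP$ for some scalars $\alpha_k,\beta_k$. Since $T_k$ commutes with $W(x')$ and $\sum_kT_k^\dagger T_k$ is the identity,
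\begin{align*}
PW(x)P&=\sum_kPT_k^\dagger W(x')T_kW(z)P\\
&=\Bigl(\sum_k\overline{\alpha_k}\beta_k\Bigr)PW(x')P.\qedhere
\end{align*}
\end{proof}

We call the passage from $x$ to $x'$ \emph{peeling} $J$. Repeated peeling shows that $\delta\ge\rho$. Taking $x'=0$ then shows that, for a pure code, $c=0$ whenever $x_J\ne0$.

\begin{remark}\label{rem:pure}
The codes in \cite{kb} come from a classical $(r,\rho)$-LRC $\mathcal{C}\supseteq\mathcal{C}^{\perp_H}$ with $\delta=d(\mathcal{C})$. The restriction of $\mathcal{C}$ to a repair group $S$ has dimension at most $\min\{r,|S|-1\}$. So $\mathcal{C}^{\perp_H}$, and therefore $\mathcal{C}$, has a nonzero word of weight at most $r+1$. Thus $\delta\le r+1$.
\end{remark}

\subsection{Linear Programming Certificates}

For $f:G^\ell\to\mathbb{R}$, let $\hat f(y)=\sum_xf(x)\chi(x,y)$.

\begin{definition}
The function $f$ has \emph{gain} $b$ if $\hat f\ge0$, $\hat f(0)>0$ and $f\le q^{-b}\hat f$ everywhere. It is an \emph{$(\ell,d)$-certificate} if, in addition, $f(x)\le0$ whenever $\wt(x)\ge d$.
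\end{definition}

Consider a product of functions on disjoint sets of coordinates, all but at most one of them nonnegative. Their gains add, and the product is positive only where every factor is positive. The next lemma is the bound of \cite{al}, stated for an arbitrary set of detectable vectors.

\begin{lemma}\label{lem:al}
If $f:G^n\to\mathbb{R}$ has gain $b$ and every $x$ with $f(x)>0$ is detectable, then $\kappa\le n-b$.
\end{lemma}

\begin{proof}
Define the nonnegative functions $\mathsf A(x)=|\Tr(PW(x))|^2$ and $\mathsf B(x)=\Tr(PW(x)PW(x)^\dagger)$. Expanding $P$ in the Weyl basis gives $\mathsf B(x)=q^{-n}\sum_y\chi(x,y)\mathsf A(y)$, and so
\begin{equation}\label{eq:mw}
\sum_xf(x)\mathsf B(x)=q^{-n}\sum_y\hat f(y)\mathsf A(y).
\end{equation}
On the set $\mathcal{D}$ of detectable vectors, $\mathsf A=K\mathsf B$. Let $\Sigma=\sum_{x\in\mathcal D}\hat f(x)\mathsf B(x)$, which is positive because $0\in\mathcal D$. The left side of \eqref{eq:mw} is at most $q^{-b}\Sigma$, and the right side is at least $q^{-n}K\Sigma$.
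\end{proof}

We need three nonnegative functions. The first is the indicator $\ind_0$ of the zero vector, which has gain $0$. The second is defined on $G^{I\cup I'}$, for disjoint sets $I$ and $I'$, by
\begin{equation}\label{eq:h}
h_{I,I'}(x)=q^{-|I|}\,\ind[x_{I'}=0]+q^{-|I'|}\,\ind[x_I=0].
\end{equation}
The transform of $\ind[x_{I'}=0]$ is $q^{2|I|}\ind[y_I=0]$. Hence $\hat h_{I,I'}=q^{|I|+|I'|}h_{I,I'}$, and the gain is $|I|+|I'|$.

The third counts intersections of Hamming balls. It underlies the quantum Hamming bound for impure codes, proved for large lengths by Li and Xing \cite{lx} and in general by Zhang and Chen \cite{zc}. We need a pointwise inequality, and include a short proof in the range that we use.

\begin{lemma}\label{lem:ball}
If $\ell\ge10t$, there is a nonnegative $(\ell,2t+1)$-certificate of gain $\log_qV(\ell,t)$.
\end{lemma}

\begin{proof}
For $t=0$ take $\ind_0$, so let $t\ge1$. Let $\mathcal B\subseteq G^\ell$ be the ball of radius $t$ about $0$, and put $V=|\mathcal B|$ and $\theta=q^2-1\ge3$. Define $\varphi(x)=|\mathcal B\cap(\mathcal B+x)|$, which vanishes for $\wt(x)>2t$. Then $\hat\varphi(y)=\Lambda(\wt(y))^2$, where $\Lambda(\wt(y))=\sum_{z\in\mathcal B}\chi(z,y)$. It suffices to show that, for $j=\wt(x)\le2t$,
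\begin{equation}\label{eq:two}
\Lambda(j)\ge(4/5)^jV,\qquad \varphi(x)\le(4/5)^{2j}V,
\end{equation}
since these give $\varphi\le\hat\varphi/V$.

We have $\Lambda(0)=V$. At most a fraction $t/\ell$ of the vectors in $\mathcal B$ are nonzero in a given coordinate, so
\[
\Lambda(1)\ge\Bigl(1-\frac{q^2t}{\theta\ell}\Bigr)V\ge\frac45V.
\]
For $j\ge1$, $\Lambda(j)$ is the Lloyd polynomial, that is, the $q^2$-ary Krawtchouk polynomial of degree $t$ and length $\ell-1$ evaluated at $j-1$ \cite{delsarte}. The Krawtchouk difference equation reads
\begin{multline*}
\theta(\ell-j)\Lambda(j+1)=\bigl(\theta(\ell-j)+j-1-q^2t\bigr)\Lambda(j)\\-(j-1)\Lambda(j-1).
\end{multline*}
If $1\le j<2t$ and $\Lambda(j)\ge\frac45\Lambda(j-1)>0$, it gives
\[
\frac{\Lambda(j+1)}{\Lambda(j)}\ge1-\frac{q^2t+(j-1)/4}{\theta(\ell-j)}\ge1-\frac{q^2+1/2}{8\theta}>\frac45 .
\]
The first inequality of \eqref{eq:two} follows by induction.

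For the second, put $\zeta=1/(7\theta)$. Since $\ell-j\ge8t$, a termwise comparison gives $V(\ell-j,t-s)\le\zeta^sV$ for all $s\ge0$, where a ball of negative radius is empty. Group the vectors of $\mathcal B\cap(\mathcal B+x)$ by their restriction $v$ to the support of $x$, and write $\bar x$ for the restriction of $x$. Then
\begin{align*}
\varphi(x)&=\sum_{v\in G^j}V\bigl(\ell-j,\,t-\max\{\wt(v),\wt(v-\bar x)\}\bigr)\\
&\le V\sum_{v\in G^j}\zeta^{(\wt(v)+\wt(v-\bar x))/2}\\
&=V\bigl(2\sqrt\zeta+(\theta-1)\zeta\bigr)^j.
\end{align*}
The base of the last power is less than $2/\sqrt{21}+1/7<16/25$.
\end{proof}

Finally, every coordinate projection of a Hamming ball is a ball of the same radius. Shearer's inequality \cite{shearer} therefore gives
\begin{equation}\label{eq:shearer}
\log_qV(\ell,t)\ge\frac{\ell}{\ell'}\log_qV(\ell',t),\qquad1\le\ell\le\ell'.
\end{equation}

\section{Alphabet-Dependent Bounds for General \texorpdfstring{$(r,\rho)$}{(r,rho)}-qLRCs}\label{sec:bounds}

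Let $\Q$ be an $((n,q^\kappa,\delta))_q$ $(r,\rho)$-qLRC. Choose recovery sets $J_1,J_2,\dots$, each containing a coordinate missed by its predecessors, until $[n]$ is covered. The \emph{pieces} $A_i=J_i\setminus\bigcup_{j<i}J_j$ partition $[n]$, and their sizes satisfy $1\le a_i\le M$.

Given an integer $0\le u\le n$, let $U=J_1\cup\dots\cup J_p$, where $p\ge0$ is largest subject to $|U|\le u$. Then $u-M<|U|\le u$, and $U=[n]$ if $u=n$. Fix a set $F\subseteq[n]\setminus U$ of size $n-u$.

The first theorem transfers linear programming bounds from ordinary quantum codes to qLRCs.

\begin{theorem}\label{th:red}
For every $0\le u\le n$ there is an integer $0\le\ell\le R_0u$ with the following property. Let $\varphi_1$ be an $(\ell,d_1)$-certificate of gain $b_1$ and $\varphi_2$ an $(n-u,d_2)$-certificate of gain $b_2$, at least one of them nonnegative. If $\rho(d_1-1)+d_2\le\delta$, then
\begin{equation}\label{eq:red}
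\kappa\le n-(1-R_0)u-\sigma(R_0u-\ell)-b_1-b_2+\varepsilon,
\end{equation}
where $\varepsilon=0$ if $u=n$ and $\varepsilon=2\rho-1$ otherwise.
\end{theorem}

\begin{proof}
\emph{Splitting the pieces.} Call a coordinate \emph{shared} if it lies in at least two of $J_1,\dots,J_p$. For $i\le p$, list $A_i$ with its unshared coordinates first. Divide the first $\min\{a_i,2m\}$ coordinates into sets $I_i$ and $I_i'$, each of size at most $m$. Among the remaining coordinates, let $C_i$ consist of the unshared ones and $E_i$ of the shared ones. By the choice of order,
\begin{equation}\label{eq:private}
C_i\ne\emptyset\ \Longrightarrow\ I_i\cup I_i'\cup C_i\text{ has no shared coordinate}.
\end{equation}
Put $C=\bigcup_iC_i$, $\ell=|C|$ and $e=\sum_i|E_i|$. There are at most $\sum_i(|J_i|-a_i)$ shared coordinates, so
\[
\ell+e=\sum_{i\le p}\max\{a_i-2m,0\},\qquad e\le\sum_{i\le p}(M-a_i).
\]
Let $\gamma=R_0/(M-1)$. For $1\le a\le M$ we have
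\[
\max\{a-2m,0\}+\gamma(M-a)\le R_0a.
\]
For $a<2m$ this holds because $\gamma(M-a)\le R_0$. For $a\ge2m$ it holds because $R_0a-(a-2m)=\frac{2m}{M}(M-a)$ and $\gamma\le\frac{2m}M$. Summing over the pieces gives $\ell+(1+\gamma)e\le R_0|U|$. In particular $\ell\le R_0u$, and since $\sigma=\gamma/(1+\gamma)$,
\begin{equation}\label{eq:slack}
\ell+e\le R_0|U|-\sigma(R_0|U|-\ell).
\end{equation}

\emph{The test function.} Let
\[
f(x)=\varphi_1(x_C)\,\varphi_2(x_F)\,\ind_0(x_Z)\prod_{i\le p}h_{I_i,I_i'}(x_{I_i\cup I_i'}),
\]
where $Z$ consists of all coordinates not used by the other factors. Note that $Z$ contains every $E_i$. The gain of $f$ is $|U|-\ell-e+b_1+b_2$.

Suppose $f(x)>0$. Then $\wt(x_C)<d_1$ and $\wt(x_F)<d_2$, and each $x_{A_i}$ is supported on $I_i\cup C_i$ or on $I_i'\cup C_i$. Call $i$ \emph{active} if $x_{C_i}\ne0$. There are at most $d_1-1$ active indices. By \eqref{eq:private}, $x$ vanishes on the shared coordinates of every active piece.

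We peel the sets $J_i$ with $i$ inactive, in increasing order of $i$. The coordinates of $J_i\setminus A_i$ are shared and lie in earlier pieces. When $J_i$ is reached, the current vector vanishes on them: earlier inactive pieces have been cleared, and active pieces carry nothing on shared coordinates. So the current vector has weight at most $m$ on $J_i$. Lemma~\ref{lem:peel} applies and clears exactly $x_{A_i}$.

The vector left at the end is supported on $F$ and the active pieces. Its weight is at most
\[
m(d_1-1)+(d_1-1)+(d_2-1)<\delta .
\]
It is therefore detectable, and so is $x$.

\emph{Conclusion.} Lemma~\ref{lem:al} and \eqref{eq:slack} give
\[
\kappa\le n-(1-R_0)|U|-\sigma(R_0|U|-\ell)-b_1-b_2 .
\]
Replacing $|U|$ by $u$ lowers the right side by $(u-|U|)(1-R_0+\sigma R_0)$. This is zero if $u=n$, and it is always at most $(M-1)(2m/M+\sigma)\le2m+1$.
\end{proof}

\begin{remark}
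If $[n]$ is partitioned into recovery sets of size $M$, the proof with $u=n$ gives $\ell=R_0n$. Then $\Q$ obeys every bound that a certificate yields for ordinary quantum codes of length $R_0n$ and distance $\lceil\delta/\rho\rceil$. For overlapping sets, the term $\sigma(R_0n-\ell)$ charges for any reduction of this length.
\end{remark}

We now make the bounds explicit. Define
\[
R_*=\min\Bigl\{R_0,\ \max\Bigl\{\frac35,\ 1-\frac{\log_qV(M,\lfloor m/2\rfloor)}{M}\Bigr\}\Bigr\}.
\]

\begin{theorem}\label{th:explicit}
Every $((n,q^\kappa,\delta))_q$ $(r,\rho)$-qLRC satisfies the following bounds.
\begin{enumerate}
\item Sphere-packing bound: inequality \eqref{eq:main} holds.
\item Combined bound: if $u\le n$, $t_1$ and $t_2$ are nonnegative integers with $2\rho t_1+2t_2<\delta$ and $n-u\ge10t_2$, then
\begin{multline}\label{eq:comb}
\kappa\le n-(1-R_0)u-\log_qV(n-u,t_2)\\-\Xi(\lfloor R_0u\rfloor,t_1)+2\rho-1.
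\end{multline}
\item Shortening bound: $\kappa\le R_*n$. Moreover, for $0\le u\le n$, every $(n-u,\delta)$-certificate of gain $b$ gives
\begin{equation}\label{eq:short}
\kappa\le n-(1-R_*)(u-M+1)-b.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
For 2), apply Theorem~\ref{th:red} with $d_i=2t_i+1$, taking $\varphi_2$ from Lemma~\ref{lem:ball}. With $\ell_0=\lfloor R_0u\rfloor\ge\ell$, it suffices to find $\varphi_1$ such that
\[
\sigma(\ell_0-\ell)+b_1\ge\Xi(\ell_0,t_1).
\]
If $\ell\le10t_1$, then $\varphi_1=\ind_0$ works. Otherwise take $\varphi_1$ from Lemma~\ref{lem:ball}. By \eqref{eq:shearer}, the left side is at least
\[
\Bigl(1-\frac{\ell}{\ell_0}\Bigr)\sigma\ell_0+\frac{\ell}{\ell_0}\log_qV(\ell_0,t_1)\ge\Xi(\ell_0,t_1).
\]
Assertion 1) is the case $u=n$, $t_2=0$, in which $\varepsilon=0$.

For 3), we first find, for each $1\le a\le M$, a nonnegative $(a,\rho)$-certificate of gain at least $(1-R_*)a$. The product of \eqref{eq:h} and $\ind_0$ gives one of gain $\min\{a,2m\}\ge(1-R_0)a$, which settles the case $R_*=R_0$. Otherwise let $t_0=\lfloor m/2\rfloor$. If $a<10t_0\le5m$, the same function has gain at least $2a/5$. If $a\ge10t_0$, Lemma~\ref{lem:ball} and \eqref{eq:shearer} give gain at least $\frac aM\log_qV(M,t_0)$.

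Let $f$ be the product of these certificates on $A_1,\dots,A_p$, the given certificate on $F$, and $\ind_0$ elsewhere. If $f(x)>0$, we can peel $J_1,\dots,J_p$ in order, and what remains has weight less than $\delta$. Lemma~\ref{lem:al} gives $\kappa\le n-(1-R_*)|U|-b$, which implies both claims.
\end{proof}

With $u=\tau M$ and $t_1=0$, the bound \eqref{eq:comb} is \eqref{eq:kbS} for arbitrary codes, up to the constant $2\rho-1$ and subject to $n-\tau M\ge10t_2$. For pure codes neither qualification is needed. Let $\LP(\ell,d)$ be the infimum of $q^{2\ell}\varphi(0)/\hat\varphi(0)$ over all $\varphi:G^\ell\to\mathbb R$ with $\hat\varphi\ge0$, $\hat\varphi(0)>0$, and $\varphi(x)\le0$ for $\wt(x)\ge d$. This is Delsarte's bound for $q^2$-ary codes. It is nondecreasing in $\ell$, and it implies the classical sphere-packing and Plotkin bounds \cite{delsarte}.

\begin{theorem}\label{th:pure}
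Let $\Q$ be any pure $(r,\rho)$-qLRC, and let $0\le\tau<(n+\kappa)/(2r)$ be an integer. Then $\tau M<n$ and
\[
q^{n+\kappa}\le q^{2\tau r}\,\LP(n-\tau M,\delta).
\]
In particular, \eqref{eq:kbS} and \eqref{eq:kbP} hold without any stabilizer structure.
\end{theorem}

\begin{proof}
Here let $p$ be the first index at which $\tau$ pieces of size at least $\rho$ have appeared, or the last index if this never happens. Let $U=J_1\cup\dots\cup J_p$. Form $I$ by taking $\min\{a_i,m\}$ coordinates from each $A_i$ with $i\le p$. Then $|U|-|I|\le\tau r$.

For $\varphi$ as above, put $f(x)=\ind_0(x_{U\setminus I})\,\varphi(x_{[n]\setminus U})$. Then $\hat f\ge0$ and $\hat f(0)=q^{2|I|}\hat\varphi(0)$. If $x\ne0$ and $f(x)>0$, peeling and purity give $PW(x)P=0$. So \eqref{eq:mw} yields $f(0)K\ge q^{-n}\hat f(0)K^2$, and hence
\begin{equation}\label{eq:pureU}
q^{n+\kappa}\le q^{2(|U|-|I|)}\,\LP(n-|U|,\delta).
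\end{equation}
If $U=[n]$, this contradicts $n+\kappa>2\tau r$. So $\tau$ large pieces do occur, and $|I|\ge\tau m$.

If $|U|<\tau M$, enlarge $U$ by arbitrary coordinates to size $\min\{\tau M,n\}$. Both \eqref{eq:pureU} and $|U|-|I|\le\tau r$ remain valid, so again $U\ne[n]$. Thus $\tau M\le|U|<n$, and monotonicity of $\LP$ completes the proof.
\end{proof}

\subsection{Asymptotic Analysis}

Fix $q$, $r$ and $\rho$. Consider codes with $n\to\infty$, $\kappa/n\to\mathcal R$ and $\delta\ge\Delta n-o(n)$, where $\Delta>0$. Let $H$ be the $q^2$-ary entropy function, so that $\log_qV(\ell,\lfloor\xi\ell\rfloor)=2\ell H(\xi)+o(\ell)$ for $0\le\xi\le1-q^{-2}$. In \cite{kb}, the bound \eqref{eq:kbS} is optimized to $\mathcal R\le S(\Delta)$, where
\[
S(\Delta)=R_0-\Delta\log_{q^2}\frac{q^2-1}{q^{2m/M}-1}
\]
for $\Delta<\Dc=2(1-q^{-2m/M})$. By Remark~\ref{rem:pure}, no family in the class treated there has $\Delta>0$. The next theorem applies to all families.

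\begin{theorem}\label{th:asym}
Every such family of $(r,\rho)$-qLRCs satisfies the following bounds.
\begin{enumerate}
\item Let $0\le\mu\le1$ and $\xi_1,\xi_2\ge0$ satisfy $2\rho\xi_1+2\xi_2\le\Delta$, $10\xi_1\le R_0\mu$ and $10\xi_2\le1-\mu$. Then
\begin{multline}\label{eq:asym}
\mathcal R\le1-(1-R_0)\mu-2(1-\mu)H\Bigl(\frac{\xi_2}{1-\mu}\Bigr)\\
-\min\Bigl\{2R_0\mu H\Bigl(\frac{\xi_1}{R_0\mu}\Bigr),\ \sigma(R_0\mu-10\xi_1)\Bigr\},
\end{multline}
where a term with zero prefactor is read as zero.
\item If $\Delta<\Dc\le1/5$, then $\mathcal R\le S(\Delta)-\eta$ for some $\eta=\eta(q,r,\rho,\Delta)>0$.
\item As $\Delta\to0$,
\begin{equation}\label{eq:small}
\mathcal R\le R_0-\frac{\Delta}{2\rho}\log_q\frac1\Delta+O(\Delta).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
For 1), use \eqref{eq:comb} with $u=\lfloor\mu n\rfloor$ and $t_i=\lfloor(1-\epsilon)\xi_in\rfloor$. Let $n\to\infty$ and then $\epsilon\to0$.

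For 2), take $\mu=1-\Delta/\Dc\in(0,1)$ and $\xi_2=\Delta/2-\rho\xi_1$. For small $\xi_1\ge0$ this choice is admissible, because $\xi_2/(1-\mu)\le\Dc/2\le1/10$. Substitution shows that the right side of \eqref{eq:asym} equals $S(\Delta)$ at $\xi_1=0$. As $\xi_1\to0^+$, the first line of \eqref{eq:asym} changes by $O(\xi_1)$, since $H$ is differentiable at $\Dc/2$. The minimum in the second line is $\xi_1\log_q(1/\xi_1)+O(\xi_1)$. Hence any sufficiently small $\xi_1>0$ gives a strict improvement.

For 3), take $\mu=1$, $\xi_2=0$ and $\xi_1=\Delta/(2\rho)$. For small $\Delta$ the minimum is attained by its first term.
\end{proof}

Near $\Delta=0$, all the asymptotic bounds compared in \cite{kb} have the form $R'-O(\Delta)$ with $R'\ge R_0$. So \eqref{eq:small} is stronger than each of them for all small $\Delta$, for every choice of $q$, $r$ and $\rho$.

The condition $\Dc\le1/5$ holds whenever $M\ge20m\ln q$. This includes the example $q=2$, $(r,\rho)=(280,17)$ of \cite{kb}. For that example Theorem~\ref{th:explicit} also lowers the intercept. Indeed $V(296,8)\ge867^8/8!>2^{62.5}$, so every such code has rate at most $R_*<0.79$, whereas $R_0>0.89$.

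\subsection{Tightness}

Let $\kappa^*(n,d)$ be the largest $\kappa$ of an $(r,\rho)$-qLRC of length $n$ and distance at least $d$. Put $k_0=r-\rho+1$ and $q_1=q^{k_0}$. We assume that $q$ is a prime power and that a quantum MDS code $((M,q_1,\rho))_q$ exists. This is so, for example, if $M\le q$ \cite{gbr}, or if $q=2$ and $r=\rho=3$ \cite{crss}.

\begin{theorem}\label{th:tight}
Under this assumption the following hold.
\begin{enumerate}
\item For fixed $d$ and $s=\lfloor(d-1)/\rho\rfloor$,
\begin{align*}
R_0n-\kappa^*(n,d)&\ge\lfloor s/2\rfloor\log_qn-O(1),\\
R_0n-\kappa^*(n,d)&\le s\log_qn+O(1).
\end{align*}
\item If $2\rho<d\le3\rho$, then
\[
\kappa^*(n,d)=R_0n-\log_qn+O(1).
\]
\item As $\Delta\to0$, every limit point of the sequence $R_0-\kappa^*(n,\lceil\Delta n\rceil)/n$ lies between
\[
\frac{\Delta}{2\rho}\log_q\frac1\Delta-O(\Delta)\quad\text{and}\quad\frac{\Delta}{\rho}\log_q\frac1\Delta+O(\Delta).
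\]
\item Let $q=2$, $r=\rho=3$ and $N=(4^j-1)/3$ with $j\ge5$. For $7\le d\le9$ we have $\kappa^*(5N,d)=N-2j$, and \eqref{eq:main} with $t=1$ is met with equality.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds on $\kappa^*$ in 1)--3) are \eqref{eq:main} and \eqref{eq:small}.

For the constructions, let $s=\lfloor(d-1)/\rho\rfloor$. Take an outer $q_1$-ary code of length $N$ and distance at least $s+1$, and encode each of its symbols in the MDS code. The $N$ blocks are recovery sets. An error of weight less than $\rho(s+1)$ has weight at least $\rho$ on at most $s$ blocks. After the other blocks are peeled, it acts on at most $s$ outer symbols, so the distance is at least $\rho(s+1)\ge d$. We reach length $n$ by choosing $N$ with $\rho\le n-NM=O(1)$ and appending qudits in a fixed product state. These are recovered by preparing them again. An outer code with $N-g$ logical symbols thus gives $\kappa=R_0n-k_0g-O(1)$.

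Put $V_1=\sum_{i\le s}\binom Ni(q_1^2-1)^i$. By the Gilbert--Varshamov bound of Feng and Ma \cite{fm}, for $s\ge1$ a suitable outer code exists whenever $g$ is even, $2\le g\le N-2$ and $q_1^{g+2}>V_1$. So we can take $k_0g\le\log_qV_1+O(1)$. The estimate $V_1\le(\mathrm{e}Nq_1^2/s)^s$ now completes 1) and 3). For $s=0$ no outer code is needed.

For 2) we have $s=2$. Let $\mathbb F$ be the field of order $q_1^2$, choose $N$ divisible by $|\mathbb F|^2$, and let $\nu$ be least with $|\mathbb F|^\nu\ge N$. Let $X\subseteq\mathbb F^\nu$ be a union of $N/|\mathbb F|^2$ cosets of a two-dimensional subspace. The matrix with columns $(1,v)^{T}$, $v\in X$, has pairwise independent columns.

On each coset, the Hermitian product of two rows is the sum over $\mathbb F^2$ of a polynomial of degree at most $q_1+1<2(|\mathbb F|-1)$. Such a sum vanishes. The matrix is therefore a parity-check matrix of a Hermitian dual-containing code of distance at least $3$. The Hermitian construction gives an outer code with $g\le2(\nu+1)\le\log_{q_1}N+4$, as required.

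For 4), concatenate the quantum Hamming code $[[N,N-2j,3]]_2$ with the $[[5,1,3]]_2$ code \cite{crss}. Conversely, here $R_0=1/5$ and $\sigma=1/21$. For $j\ge5$ we have $\log_2V(N,1)=2j\le(N-10)/21$, so \eqref{eq:main} gives $\kappa\le N-2j$.
\end{proof}

Thus a $[[1705,331,9]]_2$ code is optimal among all qubit $(3,3)$-qLRCs of its length and distance. For $r=\rho$, Ma and Shi \cite{ms} showed that linear stabilizer qLRCs are essentially concatenated codes. Assertion 4) needs no such structure in the competing codes.

The bound $\kappa\le R_*n$ is also attained. For $q=2$, $\rho=3$ and $M=(4^j-1)/3$ with $j\ge3$, we have $R_*=1-2j/M<R_0$. This is the rate of the tensor powers of the $[[M,M-2j,3]]_2$ code.

Finally, Li \textit{et al.} \cite{liimp} constructed codes of distance $2\rho$ and unbounded length over a fixed field with $R_0n-\kappa$ bounded. By \eqref{eq:main}, no such family exists at any larger distance.

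\section{Conclusion}\label{sec:concl}

We obtained sphere-packing and shortening bounds for $(r,\rho)$-qLRCs with no assumption on purity, additivity or the overlap of recovery sets. For prime-power alphabets that admit a local quantum MDS code, they determine the order of the loss below $R_0n$ at fixed distance and at small relative distance. They also give its leading coefficient for $2\rho<\delta\le3\rho$.

Three questions remain. The factor of two in assertion 3) of Theorem~\ref{th:tight} is the same one that separates the Hamming and Gilbert--Varshamov bounds for ordinary codes, and we have not removed it. When no local MDS code exists, the best possible leading term is not determined in general. The Griesmer-like bound of \cite{kb} rests on linearity, and we have not extended it to arbitrary pure codes.

\end{document}
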